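\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\proofname}{\textbf{Proof}}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}{\operatorname{av}}
\allowdisplaybreaks

\begin{document}

\title{Quantile regret in prediction with expert advice:\\ The exact minimax constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
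We consider prediction with $N$ experts, $T$ rounds and losses in $[0,1]$, where the learner is compared with the expert of rank $\eps N$. The minimax regret was known to be of order $\sqrt{T\ln(1/\eps)}$. We prove that, for every $\eps\leq1/2$, it is asymptotic to $c(\eps)\sqrt T$ as $N$ and $T$ tend to infinity at any relative speed, where $2c(\eps)$ is the mean of a standard Gaussian variable conditioned on its upper tail of mass $\eps$. The bounds are non-asymptotic and both strategies are explicit. It follows that competing with the worst of the top $\eps N$ experts is asymptotically as hard as competing with their average. The lower bound comes from an adversary that keeps two blocks of leading experts nearly tied, and uses the other experts to cancel the fluctuations of a Gaussian smoothing of the empirical distribution of the losses. We also prove that the range of $\eps$ is sharp: for every $\eps>1/2$ the constant is strictly smaller than $c(\eps)$.
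\end{abstract}

\section{Introduction}

This paper determines the minimax quantile regret in prediction with expert advice. In each of $T$ rounds a learner distributes a unit weight over $N$ experts, an adversary assigns a loss in $[0,1]$ to each expert, and the learner pays the weighted average. The $\eps$-quantile regret is the total loss of the learner minus that of the $k$-th best expert, where $\eps=k/N$. We denote its minimax value by $V(N,k,T)$. This notion was introduced by Chaudhuri, Freund and Hsu \cite{CFH}. It is the standard benchmark for large pools of experts, since it admits bounds that depend on $\eps$ and not on $N$.

The order of magnitude of $V$ is well understood. The Hedge algorithm \cite{FS}, tuned to $\eps$ and $T$, gives $V\leq\sqrt{(T/2)\ln(1/\eps)}$. Much work has been devoted to bounds of this type which hold without tuning or adapt to the data, and to their constants; see \cite{CFH,CV,KvE,OP,HLP,FHPQW}. Negrea, Bilodeau, Campolongo, Orabona and Roy \cite{NBCOR} proved the first general lower bound, which matches the Hedge bound to leading order as $\eps\to0$. For fixed $\eps$ a gap remains. Independent fair losses force a regret asymptotic to $\frac12\Phi^{-1}(1-\eps)\sqrt T$, where $\Phi$ is the standard Gaussian distribution function. One can also take $k$ copies of each of $\lfloor1/\eps\rfloor$ experts, which bounds $V$ from below by the value of the classical game against the best expert. That game has been solved for two \cite{Cover}, three \cite{ABG}, four \cite{BEZ} and, very recently, five experts \cite{CD}. For bounds with more experts see \cite{CBetal,KKW}, and for its limiting Bellman equation see \cite{DK}. Closest to our setting is the work of Freund \cite{Freund}, who shows that Brownian motion is the optimal adversary in a modified game whose payoff is the average of a potential over a divisible pool of experts. To our knowledge, the minimax constant of the quantile game with many experts was not known for any fixed $\eps$.

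Let $\phi=\Phi'$ and set
\begin{equation}\label{c}
c(\eps)\ :=\ \frac{\phi(\Phi^{-1}(\eps))}{2\eps}.
\end{equation}
Our main result (Theorem \ref{T:Main}) states that, for all $1\leq k\leq N/2$ and $T\geq1$,
\[
c(\eps)\sqrt T-\frac{\sqrt T}{5k^2}-C\ln\frac1\eps\ \leq\ V(N,k,T)\ \leq\ c(\eps)\sqrt{T+1+\tfrac14\ln T},
\]
with a universal constant $C$. Thus $c(\eps)$ is the minimax constant for every quantile from the top down to the median. The table compares the coefficients of $\sqrt T$ for large $N$ and $T$.
\begin{center}
\begin{tabular}{c|cccc}
$\eps$ & independent losses & copies of $\lfloor1/\eps\rfloor$ experts & $c(\eps)$ & Hedge bound\\ \hline
$2/5$ & $0.127$ & $0.399$ & $0.483$ & $0.677$\\
$1/3$ & $0.215$ & $0.532$ & $0.545$ & $0.741$\\
$1/4$ & $0.337$ & $0.627$ & $0.636$ & $0.833$
\end{tabular}
\end{center}
The upper bound holds even against the average of the best $k$ experts, so the two benchmarks have the same asymptotic value. We prove that this coincidence, and formula \eqref{c}, fail for every $\eps>1/2$ (Theorem \ref{T:Below}). In that range, where the benchmark is worse than the median expert, we obtain bounds but not the exact constant. Throughout, the learner knows $k$ and $T$.

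The number $2c(k/N)$ has a classical meaning. It is the largest possible expectation of the $k$-th largest of $N$ arbitrarily dependent standard Gaussian variables; see \cite{LR} for $k=1$ and \cite[Chapter 5]{Rychlik}. In an extremal coupling, exactly $k$ variables exceed a fixed threshold and these $k$ variables are equal. The adversary has to produce such a coupling one round at a time, without giving the learner any predictable advantage. This is a real restriction. The table shows that it cannot be done for $(N,k)=(3,1)$ or $(4,1)$, and Theorem \ref{T:Below} shows that it cannot be done for $\eps>1/2$, however large $N$ is.

Both our strategies use one potential. We convolve the empirical distribution of the cumulative gains with a Gaussian law whose variance is about the remaining time, and take the mean of the upper $\eps$-tail. To preserve this potential, the adversary must divide the experts into two groups of nearly equal Gaussian weight and move the groups in opposite directions. To make the $k$-th expert as good as the first, it must also move the best $k$ experts together. These requirements can conflict, because the leading block may outweigh all the other experts. The main observation (Lemma \ref{L:Balance}) is that the conflict disappears if the \emph{next} $k$ experts are kept tied as well. The remaining experts then always carry enough weight to balance the two blocks. The condition $k\leq N/2$ is what leaves room for the second block.

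Several ingredients come from earlier work. Potentials built from the heat equation and strategies based on ranks appear in \cite{GPS,KKW,Freund}, and weights given by slopes of chords appear in drifting games \cite{Schapire}. The variational formula for a tail mean is that of \cite{RU}. Gaussian convolution is used to smooth functionals of a measure in, for example, \cite{CGKPR}. The function $\phi\circ\Phi^{-1}$ and the martingale steps of Lemma \ref{L:TwoPoint} go back to Mertens and Zamir \cite{MZ}; see also Bobkov's two-point inequality \cite{Bobkov}.

Section \ref{S:Game} describes the game and its relation to martingales. Section \ref{S:Potential} introduces the potential and proves the upper bound. Section \ref{S:Adversary} constructs one move of the adversary. Section \ref{S:Main} contains the main theorem and the proof that its range is sharp. Three elementary Gaussian estimates are proved in Appendix \ref{S:App}.

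\section{The quantile regret game}\label{S:Game}

\paragraph{Protocol and values.}
Fix integers $1\leq k<N$ and $T\geq1$. Except in statements about limits, $\eps=k/N$. Let $\Delta_N$ be the probability simplex in $\R^N$ and $\one=(1,\dots,1)$. In round $t$ the learner chooses $\pi(t)\in\Delta_N$ as a function of the past losses, and then observes $\ell(t)\in[0,1]^N$. We work with the gains
\[
g(t):=\one-2\ell(t)\in[-1,1]^N,\qquad x(t):=g(1)+\dots+g(t),\qquad x(0):=0.
\]
For $x\in\R^N$, let $x_{(1)}\geq\dots\geq x_{(N)}$ be its ordered coordinates; ties in rank are broken by index. The regrets, measured in losses, against the $k$-th best expert and against the average of the best $k$ experts are
\[
\frac12\Big(x_{(k)}(T)-\sum_{t=1}^T\langle\pi(t),g(t)\rangle\Big)
\qquad\text{and}\qquad
\frac12\Big(\frac1k\sum_{j=1}^kx_{(j)}(T)-\sum_{t=1}^T\langle\pi(t),g(t)\rangle\Big).
\]
Taking the supremum over loss sequences and then the infimum over strategies of the learner defines $V=V(N,k,T)$ and $\overline V=\overline V(N,k,T)$, respectively. Clearly $V\leq\overline V$. The letter $C$ denotes a universal constant which may change from line to line.

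\paragraph{Martingale bounds.}
The next lemma is a form of the usual minimax duality \cite{AABR}. Its second part is needed only for Theorem \ref{T:Below}.

\begin{Lemma}\label{L:Duality}\leavevmode
\begin{enumerate}[\upshape 1)]
\item If $(g(t))_{t\leq T}$ is a martingale difference sequence with values in $[-1,1]^N$, then $2V\geq\E\,x_{(k)}(T)$ and $2\overline V\geq\frac1k\sum_{j\leq k}\E\,x_{(j)}(T)$.
\item There is an $\R^N$-valued martingale $M$, with $M(0)=0$, such that $2V\leq\E\,M_{(k)}(T)$ and the increments of each coordinate are bounded by $2$ and have conditional variance at most $1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In 1), every strategy of the learner satisfies $\E\langle\pi(t),g(t)\rangle=0$, which gives the claim. For 2), set $G_0(x):=x_{(k)}$ and
\[
G_{s+1}(x):=\min_{\pi\in\Delta_N}\ \max_{g\in[-1,1]^N}\big\{G_s(x+g)-\langle\pi,g\rangle\big\}.
\]
By induction, $G_s$ is nondecreasing in each coordinate and $G_s(x+a\one)=G_s(x)+a$ for $a\in\R$. In particular it is continuous. Playing the minimizers shows that $2V\leq G_T(0)$. The convex hull of $\{(g,G_s(x+g)):g\in[-1,1]^N\}$ is compact, so the minimax theorem provides a random vector $g\in[-1,1]^N$, with finitely many values, such that
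\[
G_{s+1}(x)=\E\,G_s(x+g)-\max_i\E g_i\leq\E\,G_s(x+g-\E g).
\]
Use $g-\E g$ as the increment of $M$ from position $x$ when $s+1$ rounds remain. Iterating the inequality proves 2).
\end{proof}

\paragraph{Gaussian notation.}
Let $Z$ be a standard Gaussian variable, and let $I:=\phi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. Then $2c(\eps)=I(\eps)/\eps$. On $(0,1)$ we have
\begin{equation}\label{I}
I'=-\Phi^{-1},\qquad I''=-1/I,\qquad I(p)=I(1-p).
\end{equation}
Thus $I$ is concave and increasing on $[0,1/2]$, and $I(p)/p$ is nonincreasing. For $\sigma>0$, put
\begin{equation}\label{f}
f_\sigma(y):=\E(y+\sigma Z)^+=y\Phi(y/\sigma)+\sigma\phi(y/\sigma)=\max_{0\leq p\leq1}\{py+\sigma I(p)\}.
\end{equation}
By \eqref{I}, the maximum is attained at $p=f_\sigma'(y)=\Phi(y/\sigma)$. We also use
\begin{equation}\label{Mills}
\phi(u)\leq(1+|u|)\,\Phi(-|u|),\qquad u\in\R,
\end{equation}
which holds because $\Phi(-u)-\phi(u)/(1+u)$ decreases to zero on $[0,\infty)$.

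\section{Gaussian potential and upper bound}\label{S:Potential}

For $\sigma\geq0$ and $x\in\R^N$, define
\begin{equation}\label{U}
U_\sigma(x):=\max\Big\{\frac1k\sum_{i=1}^N\big(p_ix_i+\sigma I(p_i)\big)\ :\ p\in[0,1]^N,\ \sum_{i=1}^Np_i=k\Big\}.
\end{equation}
In particular, $U_0(x)$ is the average of the $k$ largest coordinates of $x$.

\begin{Lemma}\label{L:U}
Let $\sigma>0$ and $x\in\R^N$.
\begin{enumerate}[\upshape 1)]
\item $U_0(x)\leq U_\sigma(x)\leq U_0(x)+2c(\eps)\sigma$, and $U_\sigma(0)=2c(\eps)\sigma$.
\item $U_\sigma(x)\leq z+\frac1k\sum_if_\sigma(x_i-z)$ for every $z\in\R$.
\item There is a unique $z\in\R$ such that the numbers
\begin{equation}\label{up}
u_i:=\frac{x_i-z}\sigma,\qquad p_i:=\Phi(u_i)
\end{equation}
satisfy $\sum_ip_i=k$. This vector $p$ attains the maximum in \eqref{U}.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $p$ admissible in \eqref{U}, concavity gives $0\leq\sum_iI(p_i)\leq NI(\eps)$, with equality on the right for $p=\eps\one$. This proves 1). Since $\sum_ip_ix_i=kz+\sum_ip_i(x_i-z)$, item 2) follows from \eqref{f}. The sum of the $p_i$ in \eqref{up} decreases continuously and strictly from $N$ to $0$ as $z$ increases. At the point where it equals $k$, the vector \eqref{up} attains the bound in 2).
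\end{proof}

\begin{Proposition}\label{P:Upper}
For all $1\leq k<N$ and $T\geq1$, we have $\overline V\leq c(\eps)\sqrt{T+1+\frac14\ln T}$.
\end{Proposition}
\begin{proof}
Set $\sigma_0:=1/\sqrt2$ and $\sigma_{s+1}:=\sigma_s+1/(2\sigma_s)$. Then $\sigma_1^2=2$ and $\sigma_{s+1}^2=\sigma_s^2+1+1/(4\sigma_s^2)$. Hence $\sigma_s^2\geq s+1$ for $s\geq1$, and
\begin{equation}\label{sigmaT}
\sigma_T^2\leq T+1+\sum_{s=1}^{T-1}\frac1{4(s+1)}\leq T+1+\tfrac14\ln T.
\end{equation}
In round $t$, write $x=x(t-1)$ and $\sigma=\sigma_{T-t}$. The numbers
\[
q_i:=\frac{f_\sigma(x_i-z+1)-f_\sigma(x_i-z-1)}2
\]
decrease continuously from $1$ to $0$ as $z$ increases. The learner chooses $z$ so that $\sum_iq_i=k$, and plays $\pi(t):=q/k$. For any $g\in[-1,1]^N$, Lemma \ref{L:U}-2) and the chord estimate of Lemma \ref{L:Chord} give
\begin{align*}
U_\sigma(x+g)&\leq z+\frac1k\sum_if_\sigma(x_i-z+g_i)\\
&\leq z+\frac1k\sum_i\Big(q_i(x_i-z+g_i)+\Big(\sigma+\frac1{2\sigma}\Big)I(q_i)\Big)
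\ \leq\ \langle\pi(t),g\rangle+U_{\sigma_{T-t+1}}(x).
\end{align*}
The last step uses $q$ as a competitor in \eqref{U}. Summing over $t$ and applying Lemma \ref{L:U}-1), we obtain
\[
U_0(x(T))-\sum_{t=1}^T\langle\pi(t),g(t)\rangle\leq U_{\sigma_T}(0)=2c(\eps)\sigma_T.
\]
Together with \eqref{sigmaT}, this is the claim.
\end{proof}

\section{The two-block adversary}\label{S:Adversary}

In this section $k\leq N/2$, and we put $R:=\sqrt{2\ln(1/\eps)}>1$.

\begin{Definition}
Given $x\in\R^N$, let $A$ be the set of experts of ranks $1,\dots,k$, let $B$ be the set of experts of ranks $k+1,\dots,2k$, and let $D$ be the possibly empty set of the others. We call $x$ \textbf{clustered} if
\[
x_{(1)}-x_{(k)}\leq2\qquad\text{and}\qquad x_{(k+1)}-x_{(2k)}\leq2.
\]
A \textbf{two-block vector} for $x$ is a vector $\eta\in\{-1,1\}^N$ equal to $1$ on $A$ and to $-1$ on $B$.
\end{Definition}

The adversary will play $\eta$ or $-\eta$ with equal probability. Experts then move between the blocks, but the position stays clustered.

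\begin{Lemma}\label{L:Ties}
Let $x\in\R^N$, $g\in[-1,1]^N$ and $y=x+g$. Suppose that $i\leq j$, that $x_{(i)}-x_{(j)}\leq2$, and that $g$ is constant on the experts whose ranks in $x$ are $i,\dots,j$. Then $y_{(i)}-y_{(j)}\leq2$. In particular, if $x$ is clustered and $\eta$ is a two-block vector for $x$, then $x+\eta$ and $x-\eta$ are clustered.
\end{Lemma}
\begin{proof}
Let $\gamma$ be the common gain and $d:=x_{(i)}-x_{(j)}$. Considering first the experts of rank at least $i$ in $x$, and then those of rank at most $j$, we find
\[
y_{(i)}\leq\max\{x_{(i)}+\gamma,\ x_{(j)}+1\},\qquad y_{(j)}\geq\min\{x_{(j)}+\gamma,\ x_{(i)}-1\}.
\]
Therefore $y_{(i)}-y_{(j)}\leq\max\{d,1+\gamma,1-\gamma,2-d\}\leq2$.
\end{proof}

The next lemma is the central step. At every clustered position, the signs on $D$ can be chosen so that the Gaussian weights almost cancel.

\begin{Lemma}\label{L:Balance}
Let $x$ be clustered and $\sigma>0$. Take $u_i,p_i$ from \eqref{up} and set $\omega_i:=\phi(u_i)=I(p_i)$. There are a two-block vector $\eta$ and a number $m\in[0,\phi(0)]$ such that
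\begin{equation}\label{balance}
\Big|\sum_{i=1}^N\eta_i\omega_i\Big|\leq m+\frac k{\sigma^2},\qquad\sum_{i\in A}\omega_i\geq km-\frac k{\sigma^2}.
\end{equation}
\end{Lemma}
\begin{proof}
Let $a$ and $b$ be the averages of $p_i$ over $A$ and $B$, and write $W_E:=\sum_{i\in E}\omega_i$. The ordering of the experts and the identity $\sum_ip_i=k$ give
\begin{equation}\label{ab}
kb+\sum_{i\in D}p_i=k(1-a),\qquad b\leq\min\{a,1-a\},\qquad p_i\leq b\quad(i\in D).
\end{equation}
Set $m:=I(b)$. By \eqref{ab}, we have $m\leq I(a)$, and $\omega_i\leq m$ for $i\in D$.

\smallskip
\noindent\emph{Step I. Weights of the blocks.} Let $\bar u:=\Phi^{-1}(a)$. It lies between the smallest and the largest $u_i$ with $i\in A$, so $|u_i-\bar u|\leq2/\sigma$ on $A$. The function
\[
h(u):=I(a)+I'(a)(\Phi(u)-a)-\phi(u)
\]
satisfies $h(\bar u)=0$ and $h'(u)=(u-\bar u)\phi(u)$. Hence $0\leq h(u_i)\leq2\phi(0)/\sigma^2\leq1/\sigma^2$ on $A$. Summing over $A$, and arguing in the same way for $B$, we get
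\begin{equation}\label{blocks}
0\leq kI(a)-W_A\leq\frac k{\sigma^2},\qquad0\leq kI(b)-W_B\leq\frac k{\sigma^2}.
\end{equation}
This proves the second inequality in \eqref{balance}.

\smallskip
\noindent\emph{Step II. The set $D$ is heavy enough.} By \eqref{ab}, the numbers $b$ and $p_i$, $i\in D$, are at most $1-a$. Since $I(p)/p$ is nonincreasing,
\[
kI(b)+W_D\geq\frac{I(1-a)}{1-a}\Big(kb+\sum_{i\in D}p_i\Big)=kI(a).
\]
Thus $0\leq kI(a)-kI(b)\leq W_D$, and \eqref{blocks} yields
\begin{equation}\label{polygon}
|W_A-W_B|\leq W_D+\frac k{\sigma^2}.
\end{equation}

\smallskip
\noindent\emph{Step III. Choice of the signs.} Start from $W_A-W_B$ and add the terms $\eta_i\omega_i$, $i\in D$, one at a time, each with sign opposite to that of the current sum (either sign if it is zero). An addition replaces the absolute value $r$ of the sum by $|r-\omega_i|$. If $r\leq m$ at some stage, this remains true afterwards. Otherwise each addition lowers $r$ by $\omega_i$, and the final value is $|W_A-W_B|-W_D\leq k/\sigma^2$, by \eqref{polygon}. In both cases \eqref{balance} holds.
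\end{proof}

We now show that this move almost preserves the potential in expectation. The loss is quadratic in the imbalance, which explains the factor $k^{-2}$.

\begin{Proposition}\label{P:Step}
For every clustered $x$ and every integer $s\geq1$, there is a two-block vector $\eta$ such that
\[
\frac{U_{\sqrt{s-1}}(x+\eta)+U_{\sqrt{s-1}}(x-\eta)}2\ \geq\ U_{\sqrt s}(x)-\frac{\phi(0)}{2k^2\sqrt s}-\frac{CR^3}{s^{3/2}}.
\]
\end{Proposition}
\begin{proof}
Put $\sigma:=\sqrt s$ and $\tau:=\sqrt{s-1}$, and take $u_i,p_i,\omega_i,\eta,m$ from Lemma \ref{L:Balance}. By Lemma \ref{L:Moment},
\begin{equation}\label{K}
K:=\sum_i(1+|u_i|)^2\omega_i\leq CR^3k,\qquad\Gamma:=\frac{k+4K}{\sigma^2}\leq\frac{CR^3k}{\sigma^2}.
\end{equation}

\smallskip
\noindent\emph{Step I. Exact balance.} Call $i$ active if $1+|u_i|\leq\sigma/2$. The inactive experts have total weight at most $4K/\sigma^2$. Let $H_\pm$ be the total weight of the active experts with $\eta_i=\pm1$. Set $H:=\max\{H_+,H_-\}$ and write $|H_+-H_-|=\theta H$ with $\theta\in[0,1]$. By \eqref{balance},
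\[
\theta H\leq m+\Gamma,\qquad H\geq km-\Gamma.
\]
Consequently,
\[
\theta^2H=2\theta(\theta H)-\theta^2H\leq2\theta m-\theta^2km+3\Gamma\leq\frac mk+3\Gamma.
\]
Choose a sign for which $H_\pm=H$. Let $\lambda_i:=1-\theta$ for the active experts with that sign, $\lambda_i:=1$ for the other active experts, and $\lambda_i:=0$ for the inactive ones. Then
\begin{equation}\label{lambda}
\sum_i\eta_i\lambda_i\omega_i=0,\qquad\sum_i(1-\lambda_i)^2\omega_i\leq\frac{\phi(0)}k+4\Gamma.
\end{equation}

\smallskip
\noindent\emph{Step II. Two competitors in \eqref{U}.} Set $w_i:=\lambda_i\omega_i/\sigma$ and $p_i^\pm:=p_i\pm\eta_iw_i$. By Lemma \ref{L:TwoPoint}, the vectors $p^\pm$ belong to $[0,1]^N$. By \eqref{lambda}, the coordinates of each sum to $k$. Use $p^\pm$ in the definition of $U_\tau(x\pm\eta)$ and average. Lemma \ref{L:TwoPoint} gives
\begin{align*}
\frac{U_\tau(x+\eta)+U_\tau(x-\eta)}2&\geq\frac1k\sum_i\Big(p_ix_i+w_i+\tau\,\frac{I(p_i+w_i)+I(p_i-w_i)}2\Big)\\
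&\geq\frac1k\sum_i\big(p_ix_i+\sigma I(p_i)\big)-\frac1{2k\sigma}\sum_i(1-\lambda_i)^2\omega_i-\frac{CK}{k\sigma^3}.
\end{align*}
The first term equals $U_\sigma(x)$ by Lemma \ref{L:U}-3). The other two are bounded by \eqref{lambda} and \eqref{K}.
\end{proof}

\section{The minimax constant}\label{S:Main}

\paragraph{Quantiles down to the median.} We can now prove the main result.

\begin{Theorem}[Minimax quantile regret]\label{T:Main}
There is a universal constant $C$ such that, for all integers $1\leq k\leq N/2$ and $T\geq1$, with $\eps=k/N$,
\[
c(\eps)\sqrt T-\frac{\sqrt T}{5k^2}-C\ln\frac1\eps\ \leq\ V\ \leq\ \overline V\ \leq\ c(\eps)\sqrt{T+1+\tfrac14\ln T}.
\]
The lower bound holds in expectation for a random sequence of losses in $\{0,1\}^N$ whose law does not depend on the learner.
\end{Theorem}
\begin{proof}
The upper bound is Proposition \ref{P:Upper}. For the lower bound, let $\xi_1,\dots,\xi_T$ be independent uniform signs and $s_0:=\min\{T,\lceil R^2\rceil\}$. In a round $t\leq T-s_0$, let $g(t):=\xi_t\eta$, where $\eta$ is given by Proposition \ref{P:Step} for $x=x(t-1)$ and $s=T-t+1$. In the remaining rounds, let $g(t):=\xi_t\one$. The origin is clustered, so by Lemma \ref{L:Ties} every $x(t)$ is clustered and the construction is well defined. The gains form a martingale difference sequence.

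Sum the inequalities of Proposition \ref{P:Step} over $s=s_0+1,\dots,T$. We have $\sum s^{-1/2}\leq2\sqrt T$. We also have $\sum s^{-3/2}\leq2/R$, because either the sum is empty or $s_0\geq R^2$. Therefore
\[
\E\,U_{\sqrt{s_0}}(x(T-s_0))\geq2c(\eps)\sqrt T-\frac{\phi(0)\sqrt T}{k^2}-CR^2.
\]
Since $\Phi(-R)\leq e^{-R^2/2}=\eps\leq1/2$, inequality \eqref{Mills} gives $2c(\eps)\leq1+R$. For clustered $x$, Lemma \ref{L:U}-1) then yields
\[
x_{(k)}\geq U_0(x)-2\geq U_{\sqrt{s_0}}(x)-2c(\eps)\sqrt{s_0}-2\geq U_{\sqrt{s_0}}(x)-CR^2.
\]
The last $s_0$ rounds add the same centered variable to all coordinates. Hence
\begin{equation}\label{lower}
\E\,x_{(k)}(T)\geq2c(\eps)\sqrt T-\frac{\phi(0)\sqrt T}{k^2}-CR^2.
\end{equation}
We conclude by Lemma \ref{L:Duality}-1), as $\phi(0)/2<1/5$ and $R^2=2\ln(1/\eps)$.
\end{proof}

A simpler adversary gives a bound which is valid for every rank.

\begin{Lemma}\label{L:Simple}
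For all $1\leq k<N$, we have $V\geq(1-\eps)\,\E|S_T|-3/2$, where $S_t=\xi_1+\dots+\xi_t$ is a simple random walk.
\end{Lemma}
\begin{proof}
In round $t$, give gain $\xi_t$ to the $k$ leading experts and $-\xi_t$ to the others. Let $d_t\geq0$ be the average of the $k$ largest coordinates of $x(t)$ minus the average of the other coordinates. Updating the set of leaders can only increase this difference, so $d_t\geq(d_{t-1}+2\xi_t)^+$. Thus $d_T\geq2\max_{0\leq t\leq T}(S_T-S_t)$, and the reflection principle gives $\E d_T\geq2\E|S_T|-1$. The average of all coordinates is centered, so $\E\,U_0(x(T))=(1-\eps)\E d_T$. By the first assertion of Lemma \ref{L:Ties}, $x_{(k)}(T)\geq U_0(x(T))-2$. Now apply Lemma \ref{L:Duality}-1).
\end{proof}

\begin{Corollary}[Exact constant]\label{C:Limit}
If $N\to\infty$, $T\to\infty$ and $k/N\to\eps\in(0,1/2]$, then
\[
\lim\frac{V(N,k,T)}{\sqrt T}=\lim\frac{\overline V(N,k,T)}{\sqrt T}=\frac{\phi(\Phi^{-1}(\eps))}{2\eps}.
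\]
\end{Corollary}
\begin{proof}
For the terms of the sequence with $k\leq N/2$, use Theorem \ref{T:Main} and $k\to\infty$. There can be infinitely many other terms only if $\eps=1/2$. For those, use Proposition \ref{P:Upper} and Lemma \ref{L:Simple}, noting that $\E|S_T|/\sqrt T\to\sqrt{2/\pi}=2c(1/2)$.
\end{proof}

\begin{Remark}
If $T^{1/4}\leq k\leq N/2$, Theorem \ref{T:Main} gives $|V-c(\eps)\sqrt T|\leq C\ln(1/\eps)$, an error which does not grow with the horizon. For small $k$ an error of order $\sqrt T$ is unavoidable, since $V(3,1,T)/\sqrt T\to\sqrt{8/(9\pi)}<c(1/3)$ by \cite{ABG}. At the median, $c(1/2)=1/\sqrt{2\pi}$ is Cover's constant for two experts \cite{Cover}.
\end{Remark}

\paragraph{Quantiles below the median.}
When $\eps>1/2$ there is no room for the second block. The next theorem shows that no other adversary can attain $c(\eps)$.

\begin{Theorem}[Sharpness of the range]\label{T:Below}
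If $N\to\infty$, $T\to\infty$ and $k/N\to\eps\in(1/2,1)$, then
\[
(1-\eps)\sqrt{\frac2\pi}\ \leq\ \liminf\frac V{\sqrt T}\ \leq\ \limsup\frac V{\sqrt T}\ <\ c(\eps)\ =\ \lim\frac{\overline V}{\sqrt T}.
\]
\end{Theorem}
\begin{proof}
The first inequality follows from Lemma \ref{L:Simple}. For the last equality, let $x(t)$ be the process constructed in Theorem \ref{T:Main} for the rank $N-k$. Since $\sum_ix_i(T)$ is centered, the sum of the $k$ largest coordinates of $-x(T)$ has the same expectation as the sum of the $N-k$ largest coordinates of $x(T)$. By \eqref{lower} and Lemma \ref{L:Duality}-1),
\[
\liminf\frac{\overline V}{\sqrt T}\geq\frac{1-\eps}\eps\,c(1-\eps)=c(\eps).
\]
Proposition \ref{P:Upper} gives the matching upper bound.

It remains to prove the strict inequality. Suppose that $V/\sqrt T\to c(\eps)$ along a subsequence; all limits below are taken along it. Let $M$ be the martingale of Lemma \ref{L:Duality}-2) and $(\Fc_t)$ its filtration. Let $v_i(t)\leq1$ be the variance of $M_i(t)-M_i(t-1)$ conditionally on $\Fc_{t-1}$. Put
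\[
X:=M/\sqrt T,\qquad Q:=X_{(k)}(T),\qquad z:=-\Phi^{-1}(\eps)<0.
\]
Then $\liminf\E Q\geq I(\eps)/\eps$. We write $\av_i$ for $\frac1N\sum_{i=1}^N$, and $P_h\psi(y):=\E\,\psi(y+\sqrt hZ)$.

Let $\psi$ be smooth with bounded derivatives of orders one to three, and let $0\leq r<r'\leq T$ be integers. Setting $\psi_t:=P_{(r'-t)/T}\psi$, we have Lindeberg's identity
\begin{equation}\label{Lind}
\E[\psi(X_i(r'))\,|\,\Fc_r]=\psi_r(X_i(r))-\frac1{2T}\sum_{t=r+1}^{r'}\E\big[(1-v_i(t))\psi_t''(X_i(t-1))\,\big|\,\Fc_r\big]+O(T^{-1/2}),
\end{equation}
where the implied constant depends only on $\psi$. Indeed, second-order expansions at $X_i(t-1)$ show that
\[
\E[\psi_t(X_i(t))\,|\,\Fc_{t-1}]-\psi_{t-1}(X_i(t-1))=\frac{v_i(t)-1}{2T}\,\psi_t''(X_i(t-1))+O(T^{-3/2}),
\]
and \eqref{Lind} follows by summation.

\smallskip
\noindent\emph{Step I. The terminal position is nearly extremal.} Let $S$ be the set of the $k$ leading experts at time $T$, and define
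\begin{equation}\label{e}
e_i:=(X_i(T)-z)^+-(Q-z)1_S(i)=
\begin{cases}\max\{X_i(T),z\}-Q,&i\in S,\\ (X_i(T)-z)^+,&i\notin S.\end{cases}
\end{equation}
These variables are nonnegative. Apply \eqref{Lind} with $r=0$, $r'=T$ and $\psi=f_\theta(\cdot-z)$, where $0<\theta\leq1$. Here $\psi\geq(\cdot-z)^+$ and $\psi_0(0)\leq f_1(-z)+\theta=I(\eps)-\eps z+\theta$. The lower bound on $\E Q$ therefore gives
\[
\limsup\Big\{\E\av_ie_i+\frac1{2T}\sum_{t=1}^T\E\av_i\big[(1-v_i(t))\psi_t''(X_i(t-1))\big]\Big\}\leq\theta.
\]
All the terms are nonnegative. Fix $\delta\in(0,1)$. For $t\leq(1-\delta)T$ and $|y|\leq1/\delta$, the number $\psi_t''(y)$ has a positive lower bound independent of $\theta$ and $T$. Moreover, $|X_i(t-1)|>1/\delta$ has probability at most $\delta^2$. Letting $\theta\to0$ and then $\delta\to0$, we obtain
\begin{equation}\label{defects}
\E\av_ie_i\to0,\qquad\frac1T\sum_{t=1}^T\E\av_i(1-v_i(t))\to0.
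\end{equation}

\smallskip
\noindent\emph{Step II. The empirical measure at half time.} Let $r:=\lfloor T/2\rfloor$ and $P:=P_{1/2}$. By \eqref{Lind} and \eqref{defects}, every smooth bounded $\psi$ with bounded derivatives satisfies
\begin{equation}\label{half}
\E\av_i\big|\E[\psi(X_i(T))\,|\,\Fc_r]-P\psi(X_i(r))\big|\to0,\qquad\E\av_i\psi(X_i(r))\to P\psi(0).
\end{equation}
Let $\hat\mu$ be the empirical measure of the coordinates of $X(r)$. Its mean converges weakly to the law of $Z/\sqrt2$, so these random probability measures are tight. Along a further subsequence, $\hat\mu$ converges in law to a random probability measure $\mu$ whose mean is the law of $Z/\sqrt2$.

Suppose in addition that $\psi$ takes values in $[0,1]$, and let $L$ be its Lipschitz constant. If $\psi=0$ on $(-\infty,z]$, then \eqref{e} gives $|\psi(X_i(T))-\psi(Q)1_S(i)|\leq Le_i$. Hence, for every $i$,
\[
\frac kN\,\psi(X_i(T))\leq\av_j\psi(X_j(T))+Le_i+L\av_je_j.
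\]
Conditioning on $\Fc_r$ and using \eqref{defects} and \eqref{half}, we deduce that
\begin{equation}\label{lim1}
\E\int\Big(\eps P\psi(y)-\int P\psi\,d\hat\mu\Big)^+\hat\mu(dy)\to0.
\end{equation}
If instead $\psi=1$ on $[z,\infty)$, then $\psi(X_i(T))\geq1_S(i)-Le_i$, because $X_i(T)\geq Q\geq z-e_i$ for $i\in S$. In this case we obtain
\begin{equation}\label{lim2}
\E\Big(\eps-\int P\psi\,d\hat\mu\Big)^+\to0.
\end{equation}
The functionals of $\hat\mu$ in \eqref{lim1} and \eqref{lim2} are bounded and weakly continuous, so they vanish almost surely at $\mu$. Set $h_b(y):=P1_{(b,\infty)}(y)=\Phi(\sqrt2(y-b))$. Approximate $1_{[z,\infty)}$, and $1_{(b,\infty)}$ for rational $b>z$, by countably many functions $\psi$ as above. By bounded convergence and continuity, almost surely,
\begin{align}
\eps\,h_b(y)&\leq\int h_b\,d\mu\qquad\text{for all }b>z\text{ and }y\in\operatorname{supp}\mu,\label{con1}\\
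\eps&\leq\int h_z\,d\mu.\label{con2}
\end{align}

\smallskip
\noindent\emph{Step III. Contradiction.} The support of $\mu$ is bounded above. Otherwise, taking $b=y\to\infty$ in \eqref{con1} would give $\eps/2\leq0$. Let $a$ be its largest point. For $y\leq a$, the ratio $h_b(y)/h_b(a)$ is at most $1$ and tends to $1_{\{a\}}(y)$ as $b\to\infty$. Taking $y=a$ in \eqref{con1} and dividing by $h_b(a)$, we find $\mu(\{a\})\geq\eps$.

On the other hand, \eqref{con2} gives $h_z(a)\geq\eps=\Phi(-z)$, that is, $a\geq a_0:=(1-1/\sqrt2)z$. Since $z<0$,
\[
\eps\leq\E\,\mu([a_0,\infty))=\Phi(-\sqrt2a_0)=\Phi\big((\sqrt2-1)|z|\big)<\Phi(|z|)=\eps.
\]
This contradiction completes the proof.
\end{proof}

\begin{Remark}
The lower bound $(1-\eps)\sqrt{2/\pi}$ is the tangent line to $c$ at $1/2$. We do not know whether it is the exact constant for $\eps>1/2$.
\end{Remark}

\appendix

\section{Gaussian estimates}\label{S:App}

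\subsection{The chord estimate}

We use Hoeffding's lemma \cite{Hoeffding}: if $Y$ takes values in an interval of length $l$, then $\ln\E e^{\beta Y}\leq\beta\,\E Y+\beta^2l^2/8$ for all $\beta\in\R$.

\begin{Lemma}\label{L:Chord}
Let $\sigma>0$, $y\in\R$ and $q:=\frac12(f_\sigma(y+1)-f_\sigma(y-1))$. For every $g\in[-1,1]$,
\[
f_\sigma(y+g)\leq q(y+g)+\Big(\sigma+\frac1{2\sigma}\Big)I(q).
\]
\end{Lemma}
\begin{proof}
We have $0<q<1$. Put $y_0:=\sigma\Phi^{-1}(q)$ and
\[
d(v):=f_\sigma(y_0+v)-q(y_0+v)-\sigma I(q).
\]
This function is strictly convex, with $d(0)=d'(0)=0$. By the choice of $q$, it takes the same value $d_*$ at both ends of $J:=[y-y_0-1,y-y_0+1]$. Hence $J=\{d\leq d_*\}$, and we must prove that $d_*\leq I(q)/(2\sigma)$. Any lower sublevel set is strictly shorter than $J$. So it suffices to show that $\{d\leq I(q)/(2\sigma)\}$ has length at least $2$.

With $\beta:=-y_0/\sigma^2$, we have
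\[
d''(v)=\frac1\sigma\,\phi\Big(\frac{y_0+v}\sigma\Big)\leq\frac{I(q)}\sigma\,e^{\beta v}.
\]
Thus $d\leq\sigma^{-1}I(q)E_\beta$, where $E_\beta(v):=(e^{\beta v}-1-\beta v)/\beta^2$ and $E_0(v):=v^2/2$. Write $\{E_\beta\leq1/2\}=[v_-,v_+]$, with $v_-<0<v_+$. We claim that $v_+-v_-\geq2$, which will finish the proof.

This is clear for $\beta=0$. For $\beta\neq0$, choose a random variable $Y$ with values in $\{v_-,v_+\}$ such that $\E e^{\beta Y}=1$. Since $E_\beta(Y)=1/2$, we get $\beta\,\E Y=-\beta^2/2$. Hoeffding's lemma now gives $0\leq-\beta^2/2+\beta^2(v_+-v_-)^2/8$, which is the claim.
\end{proof}

\subsection{Estimates for the adversary}

\begin{Lemma}\label{L:TwoPoint}
Let $\sigma\geq1$, $u\in\R$, $p=\Phi(u)$, $\lambda\in[0,1]$ and $w=\lambda I(p)/\sigma$. Suppose that $\lambda=0$ or $1+|u|\leq\sigma/2$. Then $p\pm w\in[0,1]$ and
\[
w+\sqrt{\sigma^2-1}\ \frac{I(p+w)+I(p-w)}2\geq\Big(\sigma-\frac{(1-\lambda)^2}{2\sigma}-\frac{C(1+|u|)^2}{\sigma^3}\Big)I(p).
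\]
\end{Lemma}
\begin{proof}
Let $\rho:=\min\{p,1-p\}$. By \eqref{Mills}, $w\leq\rho/2$, which proves the first assertion. Concavity gives $I(p)\geq2\phi(0)\rho$, and $I(p')\geq I(p)/2$ whenever $|p'-p|\leq\rho/2$. Since $(\Phi^{-1})'=1/I$, such points satisfy $|\Phi^{-1}(p')-u|\leq\rho/I(p)\leq C$. By \eqref{I},
\[
|I^{(4)}(p')|=\frac{1+2\Phi^{-1}(p')^2}{I(p')^3}\leq\frac{C(1+|u|)^2}{I(p)^3}.
\]
Taylor's formula therefore yields
\[
\frac{I(p+w)+I(p-w)}2\geq\Big(1-\frac{\lambda^2}{2\sigma^2}-\frac{C(1+|u|)^2}{\sigma^4}\Big)I(p).
\]
Multiply by $\sqrt{\sigma^2-1}$ and add $w$. The result follows from the bounds
\[
\sigma-\frac1{2\sigma}-\frac1{2\sigma^3}\leq\sqrt{\sigma^2-1}\leq\sigma.\qedhere
\]
\end{proof}

\begin{Lemma}\label{L:Moment}
Let $\eps=k/N\leq1/2$ and $R=\sqrt{2\ln(1/\eps)}$. If $u_1,\dots,u_N\in\R$ satisfy $\sum_i\Phi(u_i)=k$, then $\sum_i(1+|u_i|)^2\phi(u_i)\leq CR^3k$.
\end{Lemma}
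\begin{proof}
Put $F(u):=(1+|u|)^2\phi(u)$, and recall that $R>1$. For $u\geq0$ we have $F(u)\leq C\Phi(u)$, since $F$ is bounded. For $-R\leq u<0$, inequality \eqref{Mills} gives $F(u)\leq(1+R)^3\Phi(u)$. The function $F$ is even and decreasing on $[1,\infty)$, so for $u<-R$ we have $F(u)\leq F(R)\leq(1+R)^2\eps$. Thus $F(u)\leq CR^3(\Phi(u)+\eps)$ for all $u$. Sum over $i$ and use $N\eps=k$.
\end{proof}

\end{document}
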